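# The Worst-Case Error of FEAST with Inexact Linear Solves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The FEAST eigensolver is a subspace iteration whose filter is applied by solving linear systems, usually inexactly. Tang and Polizzi proved that it tolerates such errors when two consecutive filter values are well separated. This paper removes that hypothesis and determines the worst-case distance from a wanted eigenvector to the computed subspace. For every spectrum, error level, starting angle and number of steps, the distance is given exactly by a convex program, and by an explicit formula up to absolute constants in its value and in the error level. We also find the sharp constants in two limits. From a start within 45 degrees, errors of norm $\eta$ can eventually expel an eigenvector if all relevant gaps are below $2\eta$, and cannot if one exceeds $2\eta$. For finely spaced spectra, an exact limit law describes the loss of accuracy over $\eta^{-2}$ steps.

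**Key words.** generalized eigenvalue problem, subspace iteration, inexact solves, noisy power method

**AMS subject classifications.** 15A18, 65F15

## 1. Introduction

The FEAST algorithm [8] computes the eigenpairs of a Hermitian pencil in a given interval. It repeatedly applies a rational filter $\rho$ to a block of $p$ vectors. Each application requires the solution of shifted linear systems, and for large problems their accuracy governs the cost. One would therefore like to know how much harm an error of a given size can do.

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the moduli of $\rho$ at the eigenvalues. Tang and Polizzi [10] analyzed FEAST as a subspace iteration. With exact solves, the distance from the $j$th eigenvector to the $k$th subspace decays like $(\sigma_{p+1}/\sigma_j)^k$, whatever values lie between $\sigma_{p+1}$ and $\sigma_j$. Their theorem on inexact solves [10, Theorem 4.4] is more restrictive. It needs an index $m$, $j\le m\le p$, with
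$$(1+\delta)\frac{\sigma_{p+1}}{\sigma_m}\le\frac12,\qquad \tau:=1-(1+\delta)\frac{\sigma_{m+1}}{\sigma_m}>0 .$$
Here $\delta$ is at least $2\eta/(\sigma_m\cos\theta)$, where $\eta$ is the norm of the errors and $\theta$ is the starting angle. The resulting bound is
$$\tan\theta\,\Big((1+\delta)\frac{\sigma_{p+1}}{\sigma_m}\Big)^k+\frac{\delta(1+\delta)}{2\tau},$$
and it is stated until the first term falls to $2\delta$. The second term is at least $\eta/((\sigma_m-\sigma_{m+1})\cos\theta)$. It is large when the filter values are closely spaced.

Later work has taken several directions. Saad [9] studied subspace iteration with a changing matrix. Gavin and Polizzi [4] gave a one-step estimate for FEAST with tolerances proportional to the current error. Horning and Nakatsukasa [6] analyzed rounding errors caused by eigenvalues near a pole of the filter.

The closest results concern the noisy power method. Hardt and Price [5] proved convergence to an accuracy of order $\eta/(\sigma_j-\sigma_{j+1})$ and asked about the larger gap $\sigma_j-\sigma_{p+1}$. Balcan, Du, Wang and Yu [2] obtained a larger gap of this kind after a prescribed logarithmic number of steps, under further smallness conditions. Aguié, Even and Massoulié [1] treated an accelerated method and showed their noise conditions to be tight on matrices with two distinct eigenvalues. These three papers bound the component of the error in the dominant eigenspace separately. We keep the model of [10], which has a single norm bound.

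The results above give sufficient conditions, or examples on particular spectra. This paper determines the worst-case error for each spectrum and each number of steps. Neither of the two gaps just mentioned gives the answer. The correct one is $\sigma_j-\beta$, for an explicit level $\beta$ that rises with the number of steps until it meets a gap of width $2\eta$ among the filter values.

## 2. Overview

Let $A$ and $B=C^*C$ be Hermitian $n\times n$ matrices with $B$ positive definite. Write $M=B^{-1}A=X\Lambda X^{-1}$, where $X^*BX=I$. The filter $\rho$ may be any function defined on the spectrum. Number the eigenpairs $(\lambda_i,x_i)$ so that the *filter values* $\sigma_i=|\rho(\lambda_i)|$ are nonincreasing. Fix $1\le j\le p<n$ and $\eta>0$, and put
$$\sigma=\sigma_j,\qquad b=\sigma_{p+1}.$$
We assume only that $\sigma>0$.

> **Algorithm (inexact FEAST).** Choose a $B$-orthonormal $n\times p$ matrix $Q_0$. For $k=1,2,\dots$:
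> 1. Compute $Y_k=\rho(M)Q_{k-1}+\Delta_{k-1}$, where $\|C\Delta_{k-1}\|\le\eta$.
> 2. Let $Q_k$ hold the $B$-orthonormal Ritz vectors from $\operatorname{span}(Y_k)$.

Only the subspaces $\mathcal Q_k=\operatorname{span}(Q_k)$ concern us. In the eigenvector basis the $B$-norm is the Euclidean norm, the $x_i$ are the coordinate vectors, and $\rho(M)=S\Sigma$ with $\Sigma=\operatorname{diag}(\sigma_i)$ and $S$ diagonal and unitary. Replacing $\mathcal Q_k$ by $S^{-k}\mathcal Q_k$ changes no angle with a coordinate subspace. We may therefore take $\rho(M)=\Sigma$.

Let $P_k$ be the orthogonal projector onto $\mathcal Q_k$. A *run of level $\eta$* is a sequence of $p$-dimensional subspaces with
$$\|(I-P_k)\Sigma P_{k-1}\|\le\eta\qquad(k\ge1).\tag{2.1}$$
The algorithm produces a run, even if a rank-deficient $Y_k$ is padded with arbitrary vectors. Conversely, any run is produced by the errors $\Delta_{k-1}=-(I-P_k)\Sigma Q_{k-1}+\epsilon Q_k$. Here $Y_k$ has full rank for all small $\epsilon>0$. So runs describe the algorithm exactly, up to an arbitrarily small change in $\eta$.

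Write $X_i=[x_1,\dots,x_i]$, $X_{i'}=[x_{i+1},\dots,x_n]$ and $\mathcal X_i=\operatorname{span}(X_i)$. Fix $\alpha\ge0$ and put $\omega=\sqrt{1+\alpha^2}$. A start $\mathcal Q_0$ is *admissible* if its largest principal angle with $\mathcal X_p$ has tangent at most $\alpha$. For $k\ge1$ we study
$$W(\eta)=\sup\operatorname{dist}(x_j,\mathcal Q_k),$$
the supremum being over runs of level $\eta$ with an admissible start. Our upper bounds hold for the larger quantity $d_k=\|(I-P_k)X_j\|$.

For $s\ge b$ define
$$G(s)=\min\{t\ge s:\ |t-\sigma_i|\ge\eta\text{ for all }i\},\qquad L(s)=\min\big\{\sqrt{s^2+k\eta^2},\,G(s)\big\}.\tag{2.2}$$
Both are nondecreasing in $s$ and in $\eta$, and $G(s)\ge b+\eta$. Let
$$c=\max\{\sigma_i:\sigma_i\le b+\alpha\eta\},\qquad \beta=L(c+\eta),$$
$$\Phi(\eta)=\alpha\frac{b^k}{\sigma^k}+\frac{\alpha\eta}{\sigma^k}\sum_{l=0}^{k-1}\beta^lb^{k-1-l}+\eta\sum_{l=0}^{k-1}\frac{\beta^l}{\sigma^{l+1}}.\tag{2.3}$$
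We call the three terms $\Phi_1,\Phi_2,\Phi_3$. Our main result is that, for all values of the parameters,
$$\boxed{\ \tfrac14\min\{1,\Phi(\eta/18)\}\ \le\ W(\eta)\ \le\ 4\,\Phi(8\eta).\ }\tag{2.4}$$

The term $\Phi_1$ is the error of the exact iteration. The term $\Phi_2$ is a transient caused by a poor start. The term $\Phi_3$ is the attainable accuracy, and it is at most $\eta/(\sigma-\beta)$ when $\beta<\sigma$. Roughly, the errors can keep an eigenvector with filter value $c$ out of the subspace from the outset. They can then exchange the missing vector for ones with higher filter values, up to $\beta$.

The paper is organized as follows.

- Section 3 reduces a run to a sequence of single vectors. This gives $W$ exactly as the value of a convex program, and yields two growth laws.
- Section 4 proves an upper bound free of extraneous constants, and then the right half of (2.4).
- Section 5 proves the left half of (2.4), the sharp threshold, and the limit law.
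- Section 6 evaluates the bounds on two examples.

## 3. Runs and Their Adjoint Sequences

### 3.1. Reduction to a single vector

It is classical that the orthogonal complements in a subspace iteration evolve under the inverse adjoint; see [11]. We use an inexact form of this duality.

A *chain of level $\eta$* is a sequence $y_0\ne0,y_1,\dots,y_k$ with
$$\operatorname{dist}(\Sigma y_l,\operatorname{span}y_{l+1})\le\eta\|y_l\|\qquad(0\le l<k).$$
A vector $y$ is *terminal* if $\|X_p^*y\|\le\alpha\|X_{p'}^*y\|$.

**Lemma 3.1.**

1. *Given a run and a unit vector $y_0\perp\mathcal Q_k$, define the* adjoint sequence *by $y_{l+1}=(I-P_{k-l-1})\Sigma y_l$. Then $y_l\perp\mathcal Q_{k-l}$, and $w_l=\Sigma y_l-y_{l+1}$ satisfies $w_l\perp y_{l+1}$ and $\|w_l\|\le\eta\|y_l\|$.*
2. *Given a chain of level $\eta$ and a start $\mathcal Q_0\perp y_k$, some run of level $\eta$ from $\mathcal Q_0$ has $\mathcal Q_k\perp y_0$.*
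3. *A vector is terminal if and only if it is orthogonal to some admissible start.*

*Proof.* For (1), note that $w_l=P_{k-l-1}\Sigma(I-P_{k-l})y_l$ and use (2.1).

For (2), suppose $\mathcal Q_{i-1}\perp y_{l+1}$, where $l=k-i$. Let $\Pi$ project orthogonally onto $y_l^\perp$. Choose a $p$-dimensional subspace $\mathcal Q_i\subset y_l^\perp$ containing $\Pi\Sigma\mathcal Q_{i-1}$. Then
$$(I-P_i)\Sigma P_{i-1}=(I-\Pi)\Sigma P_{i-1}.$$
This vanishes if $y_l=0$. Otherwise its norm is $\|P_{i-1}\Sigma y_l\|/\|y_l\|$, which is at most $\eta$ because $P_{i-1}y_{l+1}=0$.

For (3), an admissible start is the graph of a linear map $E:\mathcal X_p\to\mathcal X_p^\perp$ with $\|E\|\le\alpha$. Write $y=u+v$ with $u\in\mathcal X_p$ and $v\perp\mathcal X_p$. Then $y$ is orthogonal to the graph exactly when $u=-E^*v$. Such an $E$ exists exactly when $\|u\|\le\alpha\|v\|$. ∎

Thus $W(\eta)$ is the supremum of $|x_j^*y_0|/\|y_0\|$ over chains of level $\eta$ that end in a terminal vector. This can be computed exactly, in the spirit of performance estimation for first-order methods [3].

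**Theorem 3.2.** *$W(\eta)^2$ is the maximum of $z_{0,j}$ over nonnegative arrays $(z_{l,i})$, $0\le l\le k$, $1\le i\le n$, subject to*
$$\sum_i z_{0,i}=1,\qquad \sum_{i\le p}z_{k,i}\le\alpha^2\sum_{i>p}z_{k,i},$$
$$\sum_i\big(\sqrt{z_{l+1,i}}-\sigma_i\sqrt{z_{l,i}}\big)^2\le\eta^2\sum_i z_{l,i}\qquad(0\le l<k).$$
*This is a convex program.*

*Proof.* An adjoint sequence gives the feasible point $z_{l,i}=|x_i^*y_l|^2$, by the reverse triangle inequality. A feasible point gives the chain $y_l=\sum_i\sqrt{z_{l,i}}\,x_i$, which ends in a terminal vector. The constraints are convex because the geometric mean is concave, and the feasible set is compact. ∎

### 3.2. Growth of the adjoint sequence

For an adjoint sequence put $a_l=\|y_l\|$ and $r_l=a_{l+1}/a_l$, with $r_l=0$ if $a_l=0$. In the exact power method these ratios increase [7]. The next lemma says how far errors can reverse this.

**Lemma 3.3.** *Let $0\le l\le k-2$.*

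1. *$r_l^2\le r_{l+1}^2+\eta^2$.*
2. *Suppose $t\ge\eta$ and $|t-\sigma_i|\ge\eta$ for all $i$. If $r_l>t$, then $r_{l+1}>t$.*

*Proof.* We may assume $r_l>0$. Put $u=y_l/a_l$ and $v=y_{l+1}/a_{l+1}$. Lemma 3.1(1) gives
$$v^*\Sigma u=r_l,\qquad\|\Sigma u\|^2\le r_l^2+\eta^2,\qquad\|\Sigma v\|^2\le r_{l+1}^2+\eta^2 .$$
Since $r_l\le\|\Sigma v\|$, (1) follows.

The Hermitian matrix $\begin{pmatrix}0&\Sigma\\\Sigma&0\end{pmatrix}$ has eigenvalues $\pm\sigma_i$, all at distance at least $\eta$ from $t$. Hence
$$2\eta^2\le\|\Sigma v-tu\|^2+\|\Sigma u-tv\|^2\le r_{l+1}^2+r_l^2+2\eta^2-4tr_l+2t^2 .$$
That is, $r_{l+1}^2\ge t^2+(r_l-t)(3t-r_l)$, which proves (2) for $t<r_l<3t$. If $r_l\ge3t$, then (1) gives $r_{l+1}^2\ge8t^2$. ∎

**Lemma 3.4.** *Let $s\ge b$ and $s>0$. At least one of the following holds.*

- (A) *$a_l\le L(s)^l$ for $0\le l\le k$.*
- (B) *$a_l<a_ks^{l-k}$ for $0\le l<k$.*

*Proof.* If (B) fails, the maximum of $a_l/s^l$ over $0\le l\le k$ is attained at some $m<k$. Then $r_m\le s$. For $l\le m$, Lemma 3.3 gives both $r_l^2\le s^2+k\eta^2$ and $r_l\le G(s)$. So $a_l\le L(s)^l$ for $l\le m$. For $l>m$ we have $a_l\le a_ms^{l-m}\le L(s)^l$. ∎

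## 4. Robust Subspace Convergence Without a Gap

Consider an adjoint sequence of a run with an admissible start. Put
$$e_l=\|X_j^*y_l\|,\qquad f_l=\|X_{p'}^*y_l\|,\qquad T(x)=\sum_{l=0}^{k-1}\frac{x^l}{\sigma^{l+1}} .$$
The quantity $d_k$ is the maximum of $e_0$ over unit vectors $y_0\perp\mathcal Q_k$. Since $y_k$ is terminal,
$$e_k\le\alpha f_k,\qquad a_k\le\omega f_k .$$
Also $\sigma e_l\le e_{l+1}+\eta a_l$ and $f_{l+1}\le bf_l+\eta a_l$. Iterating these gives
$$e_0\le\frac{e_k}{\sigma^k}+\eta\sum_{l<k}\frac{a_l}{\sigma^{l+1}},\qquad f_k\le b^k+\eta\sum_{l<k}b^{k-1-l}a_l .\tag{4.1}$$

**Theorem 4.1.** *Let $s=b\,\omega^{1/k}+\alpha\eta$ and $\beta_*=L(s)$. Every run of level $\eta$ with an admissible start satisfies*
$$d_k\le\Big(\frac{\beta_*}{\sigma}\Big)^kd_0+\eta\,T(\beta_*).$$
*If $\beta_*<\sigma$, the last term is at most $\eta/(\sigma-\beta_*)$.*

*Proof.* Since $y_k\perp\mathcal Q_0$, we have $e_k\le d_0a_k$. By (4.1) it suffices to prove (A) of Lemma 3.4.

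We first sharpen the recursion for $f_l$. Suppose $0<a_{l+1}\le\omega f_{l+1}$, and let $z$ be the projection of $y_{l+1}$ on $\mathcal X_p^\perp$. Then
$$\operatorname{dist}(z,\operatorname{span}y_{l+1})=f_{l+1}\sqrt{1-f_{l+1}^2/a_{l+1}^2}\le f_{l+1}\,\alpha/\omega .$$
Since $f_{l+1}^2=z^*\Sigma y_l-z^*w_l$ and $w_l\perp y_{l+1}$, it follows that
$$\omega f_{l+1}\le b\,\omega f_l+\alpha\eta a_l .\tag{4.2}$$

If $b=0$, then (4.2) with $l=k-1$ gives $r_{k-1}\le s$; this is trivially true when $a_k=0$. Lemma 3.3 then gives $r_l\le L(s)$ for all $l$, and (A) follows.

Let $b>0$, and suppose that (B) holds. Put $A_l=a_ks^{l-k}\ge a_l$. We claim that
$$\omega f_l\ge\omega^{(k-l)/k}A_l\qquad(0\le l\le k).$$
This is true for $l=k$. Assume it for $l+1$, and put $\kappa=\omega^{(k-l-1)/k}\ge1$. Then (4.2) applies and gives
$$b\,\omega f_l\ge(\kappa s-\alpha\eta)A_l\ge\kappa\, b\,\omega^{1/k}A_l ,$$
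which is the claim for $l$. At $l=0$ we obtain $f_0\ge A_0>a_0$, which is impossible. So (A) holds. ∎

As $\eta\to0$, the bound tends to $\omega d_0(b/\sigma)^k\le\alpha(b/\sigma)^k$, the estimate for exact solves. The following consequence does not refer to the intermediate filter values at all.

**Corollary 4.2.** *Let $t=b\,\omega^{1/k}+(\alpha+2(p-j)+1)\eta$. If $t+\eta\le\sigma$, then*
$$d_k\le(t/\sigma)^kd_0+\frac{\eta}{\sigma-t}.$$

*Proof.* The closed interval $[s+\eta,t]$ has length $2(p-j)\eta$. Its distance from $\sigma_i$ is at least $\eta$ when $i\le j$ or $i>p$. It cannot be covered by the $p-j$ open intervals $(\sigma_i-\eta,\sigma_i+\eta)$ with $j<i\le p$. Hence $G(s)\le t$. ∎

For the Gauss–Legendre filter, every wanted eigenvalue has filter value at least $1/2$ [10, Theorem 3.1]. If $b\le1/4$ and $(\alpha+2p)\eta\le1/16$, the corollary gives $\limsup_kd_k\le6\eta$, however the eigenvalues are clustered.

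Theorem 4.1 can overestimate the transient when $\alpha$ is large. The next theorem corrects this.

**Theorem 4.3.** *Every run of level $\eta/8$ with an admissible start satisfies $d_k\le4\Phi(\eta)$.*

*Proof.* Put $\nu=\eta/8$, $s=b+3\omega\nu$ and $h=c+\eta\le\beta$. We use (4.1) and Lemma 3.4 at level $\nu$. We also use the inequality
$$(\sigma-x)T(x)=1-(x/\sigma)^k\le(\sigma-b)T(b)\qquad(b\le x<\sigma).\tag{4.3}$$

*Step 1: bounds on $a_l$.* We show that either $\Phi\ge1$, in which case there is nothing to prove, or else
$$a_l\le\sqrt2\max\{\beta^l,\,a_ks^{l-k}\}\qquad(0\le l\le k)\tag{4.4}$$
and one of the following holds:

- *slow growth:* $\sum_{l<k}a_l/\sigma^{l+1}\le2\sqrt2\,T(\beta)$;
- *fast growth:* $a_k>s^k$, and $a_l\le\sqrt2\,a_ks^{l-k}$ for all $l$.

If $s\le h$, this follows from Lemma 3.4, because $L(s)$ at level $\nu$ is at most $\beta$.

Suppose $s>h$. Then $\omega>8/3$. Hence $\alpha>0.92\,\omega>1$ and
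$$s+\sqrt2\nu\le b+\alpha\eta/2 .$$
If $\sigma\le b+\alpha\eta$, then $\beta\ge\sigma$, so $\Phi_1\ge(b/\sigma)^k$ and $\Phi_2\ge1-(b/\sigma)^k$. Thus $\Phi\ge1$. We may therefore assume $\sigma>b+\alpha\eta$. Then $s\le(b+\sigma)/2$, and (4.3) gives $T(s)\le2T(\beta)$.

We now use an invariant cone, as is usual across a gap. No filter value lies in $(c,b+\alpha\eta]$. Let $u_l$ and $v_l$ be the norms of the parts of $y_l$ above and below this interval. If $u_l\ge v_l$, then $a_l\le\sqrt2u_l$, and so
$$u_{l+1}\ge su_l,\qquad v_{l+1}\le(c+\sqrt2\nu)u_l\le su_l .$$
The inequality $u_l\ge v_l$ therefore persists, and $a_l\le\sqrt2\,a_ks^{l-k}$. If $u_l<v_l$, the same is true at all earlier indices $i$. There $v_{i+1}\le hv_i$, so $a_l\le\sqrt2\,h^l$. Thus
$$a_l\le\sqrt2\max\{h^l,a_ks^{l-k}\},$$
which implies (4.4). If $a_k>s^k$, growth is fast. Otherwise $a_l\le\sqrt2s^l$, and growth is slow.

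*Step 2: the first term of (4.1).* Put $Z=\sum_{l<k}\beta^lb^{k-1-l}$. By (4.1) and (4.4),
$$f_k\le b^k+\sqrt2\nu Z+\frac{\sqrt2\nu a_k}{s-b}\le b^k+\eta Z+\frac{f_k}2 .$$
Therefore $e_k/\sigma^k\le2(\Phi_1+\Phi_2)$. Under fast growth the term with $Z$ can be omitted, and we obtain $a_k\le2\omega b^k$.

*Step 3: the second term.* It remains to show that
$$R:=\nu\sum_{l<k}a_l/\sigma^{l+1}\le\max\{\Phi_3,2\Phi_1\}.$$
Since $\Phi_3=8\nu T(\beta)$, this is clear under slow growth. Assume fast growth and put $r=a_k^{1/k}$. Then $s<r\le(2\omega)^{1/k}b$, and in particular $b>0$.

If $\alpha\le1$, then $a_l\le2\sqrt2\,\omega b^ks^{l-k}\le4b^l$, so $R\le\Phi_3$.

Let $\alpha>1$. From $3\omega\nu/r\le1-b/r\le\log(r/b)$ we get
$$\frac{k\nu}{r}\le\frac{\log2\omega}{3\omega}\le\frac14 .\tag{4.5}$$
Apply Lemma 3.4 with $r$ in place of $s$. Alternative (B) fails at $l=0$. Hence
$$a_l\le(r^2+k\nu^2)^{l/2}\le\exp(1/32)\,r^l,$$
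and $R\le1.04\,\nu T(r)$.

If $r^3\le b\sigma^2$, then $b<r\le(b+2\sigma)/3$. By (4.3), $T(r)\le3T(b)$, so $R\le\Phi_3$.

Otherwise $(\sigma/r)^k\le(r/b)^{k/2}\le\sqrt{2\omega}$, and
$$T(r)=\frac1r\Big(\frac r\sigma\Big)^k\sum_{i<k}\Big(\frac\sigma r\Big)^i\le\frac kr\,(2\omega)^{3/2}\Big(\frac b\sigma\Big)^k .$$
Using (4.5), $\log2\omega\le\sqrt{2\omega}$ and $\omega\le\sqrt2\alpha$, we conclude that
$$R\le1.04\cdot\tfrac43\,\omega\,(b/\sigma)^k\le2\Phi_1 .$$
Steps 2 and 3 together give $e_0\le4\Phi$. ∎

These proofs use the start only through the fact that $y_k$ is terminal. They remain valid if $p$ is replaced by any $q$, $j\le q\le p$, in the definitions of $b$ and of admissibility. This is useful for a random start, whose angle with $\mathcal X_q$ has a much smaller tangent when $q$ is well below $p$.

## 5. Sharpness of the Bounds

By Lemma 3.1, a lower bound requires only a chain that ends in a terminal vector. Chains can be concatenated, and they can be lengthened by repeating a coordinate vector. Our basic building block is a slow rotation. By the *value* of $x_i$ we mean $\sigma_i$.

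**Lemma 5.1.** *Let $u,v$ be unit vectors with $u^*v\ge0$. Suppose that for each $y$ on the shorter great-circle arc from $u$ to $v$ there is a $t\in[0,H]$ with $\|(\Sigma-t)y\|\le\nu$. Then $N$ equal steps along the arc form a chain of level $\nu+2H/N$.*

*Proof.* Consecutive points $y,y'$ satisfy $\|\Sigma y-ty'\|\le\nu+H\pi/(2N)$. ∎

We call $\nu$ the *residual* of the arc.

### 5.1. The lower bound for every spectrum

**Theorem 5.2.** $W(18\eta)\ge\frac14\min\{1,\Phi(\eta)\}$.

*Proof.* Again let $Z=\sum_{l<k}\beta^lb^{k-1-l}$.

*Case 1: $\beta\le c+7\eta$.* If $\alpha\ge1$, let $x$ be a coordinate vector of value $c$. If $\alpha<1$, let $x=x_{p+1}$. In both cases $\|(\Sigma-\beta)x\|\le8\eta$. Define
$$y_l=\beta^lx+u_lx_{p+1}+v_lx_j,$$
where
$$u_0=2,\quad u_{l+1}=bu_l+9\eta\beta^l,\qquad v_0=\Phi,\quad v_{l+1}=\sigma v_l-\eta\beta^l .$$
Then $u_k=2b^k+9\eta Z$ and $v_k=\alpha(b^k+\eta Z)\ge0$. Running the recursion backward shows that every $v_l$ is nonnegative. So $\|y_l\|\ge\beta^l$, and
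$$\|y_{l+1}-\Sigma y_l\|\le18\eta\|y_l\| .$$

The vector $y_k$ is terminal. For $\alpha<1$ this follows from $v_k\le\alpha u_k$. For $\alpha\ge1$ we have $\beta-b\le8\alpha\eta$, so
$$\beta^k=b^k+(\beta-b)Z\le\alpha(b^k+8\eta Z),$$
and hence $\beta^k+v_k\le\alpha u_k$. Finally,
$$\frac{x_j^*y_0}{\|y_0\|}\ge\frac{\Phi}{3+\Phi}\ge\tfrac14\min\{1,\Phi\}.$$

*Case 2: $\beta>c+7\eta$.* By (2.2), every point of $[c,\beta]$ is within $\eta$ of a filter value, and
$$k\eta^2\ge\beta(\beta-c-\eta)>6\beta\eta .\tag{5.1}$$
In particular, some filter value lies in $(c,\beta]$. The definition of $c$ then gives $\beta-b>\alpha\eta$, so $\Phi_2\le(\beta/\sigma)^k$. By (5.1), $\Phi_3\ge\min\{1,(\beta/\sigma)^k\}$. Therefore
$$\min\{1,\Phi\}\le\min\{1,\Phi_1+2\Phi_3\}.\tag{5.2}$$

We construct one chain for each term. The first is $y_l=\Sigma^l(\Phi_1x_j+x_{p+1})$. It ends in a terminal vector and gives $W(18\eta)\ge\min\{1,\Phi_1\}/\sqrt2$.

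For the second, put $m=\lceil k/2\rceil$ and choose a coordinate vector $x$ whose value is within $\eta$ of $\beta$. Set
$$y_l=\beta^lx+v_lx_j,\qquad v_l=4\eta\sum_{i=l}^{m-1}\beta^i\sigma^{l-i-1}\qquad(0\le l\le m).$$
This is a chain of level $5\eta$ that ends in a multiple of $x$. If $\beta\le\sigma$, the terms of $\Phi_3$ are nonincreasing, so $v_0\ge2\Phi_3$. If $\beta>\sigma$, then $v_0\ge1$ by (5.1). Hence
$$\frac{x_j^*y_0}{\|y_0\|}\ge\frac{\min\{1,2\Phi_3\}}{\sqrt2}.$$

It remains to join $x$ to a terminal vector in at most $k/2$ steps. Take points $\beta=t_0>\dots>t_J=c$ with spacing at most $\eta$, where $J=\lceil(\beta-c)/\eta\rceil$. For each $t_i$ choose a coordinate vector whose value is within $\eta$ of it. Begin with $x$, and end with a vector $x'$ of value $c$, taking $x'=x_{p+1}$ if $c=b$. The arcs between consecutive vectors have residual at most $2\eta$, with $H=\beta$.

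If $c>b$, add the arc from $x'$ to the terminal vector $(\alpha x'+x_{p+1})/\omega$. On this arc,
$$\|(\Sigma-c)y\|\le(c-b)/\omega\le\eta .$$

Use $N=\lceil\beta/(7\eta)\rceil\le2\beta/(7\eta)$ steps on each arc. By Lemma 5.1 the level is at most $16\eta$. The number of arcs is at most
$$\frac{\beta-c}{\eta}+2\le\frac32\cdot\frac{\beta-c-\eta}{\eta}.$$
By (5.1) the total number of steps is at most $3k/7$, as required.

The better of the two chains gives at least $1/(2\sqrt2)$ times the right side of (5.2). ∎

Theorems 4.3 and 5.2 prove (2.4).

### 5.2. The threshold for unlimited iteration

When $k\to\infty$, the constants can be made sharp. The lower bounds then need no special start.

**Theorem 5.3.** *Let $m$ be the largest index $m\le p$ with $\sigma_m-\sigma_{m+1}\ge2\eta$, and let $m=0$ if there is none. Let $\mathcal Q_0$ be any admissible start. All runs below have level $\eta$.*

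1. *If $j>m$, some run from $\mathcal Q_0$ has $x_j\perp\mathcal Q_k$ for all large $k$.*
2. *If $j\le m$, some run from $\mathcal Q_0$ has, for all large $k$,*
$$\operatorname{dist}(x_j,\mathcal Q_k)\ge\frac{\eta}{\sigma_j-\sigma_{m+1}} .$$
3. *If $j\le m$ and $\alpha<1$, every run from $\mathcal Q_0$ has*
$$\limsup_{k\to\infty}d_k\le\frac{\eta}{\sigma_j-\sigma_{m+1}-\eta}.$$

*Proof.* For (3), the number $s$ of Theorem 4.1 is less than $b+\eta$ for large $k$. Then $G(s)\le\sigma_{m+1}+\eta<\sigma_j$, and that theorem applies.

For (1) and (2), we first join $x_{p+1}$ to $\mathcal Q_0^\perp$ by a chain. Counting dimensions gives a nonzero $z\in\mathcal Q_0^\perp\cap\mathcal X_{p+1}$. Admissibility implies $x_{p+1}^*z\ne0$, and we scale $z$ to make this positive.

If $b=0$, then $x_{p+1},z$ is a chain. If $b>0$, the normalized vectors $\Sigma^{-l}z$, with the inverse taken on $\mathcal X_{p+1}$, converge to an eigenvector $x$ of $\Sigma$ with eigenvalue $b$. For large $l$, the sequence $x,\Sigma^{-l}z,\dots,\Sigma^{-1}z,z$ is a chain of level $\eta$. The arc from $x_{p+1}$ to $x$ has residual zero, so Lemma 5.1 completes the connection.

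For $m<i\le p$, the arc from $x_i$ to $x_{i+1}$ has residual at most $(\sigma_i-\sigma_{i+1})/2<\eta$. Thus each of $x_{m+1},\dots,x_{p+1}$ is joined to $\mathcal Q_0^\perp$. By Lemma 3.1(2), each can be made orthogonal to some $\mathcal Q_k$. It can then be kept so, by continuing with the constant chain. This proves (1).

For (2), let $y=\cos\phi\,x_{m+1}+\sin\phi\,x_j$, where $\sin\phi=\eta/(\sigma_j-\sigma_{m+1})\le1/2$. Take $t$ to be the Rayleigh quotient of $\Sigma$ at each point of the arc from $y$ to $x_{m+1}$. The residual is then at most
$$(\sigma_j-\sigma_{m+1})\sin\phi\cos\phi<\eta .$$
So $y$ too can be made, and kept, orthogonal to $\mathcal Q_k$. ∎

For $\alpha<1$, the critical error level for the complete loss of $x_j$ is therefore exactly
$$\tfrac12\max_{j\le i\le p}(\sigma_i-\sigma_{i+1}).$$
Below this level, the reciprocal of the worst limiting error is known to within an additive $1$. Some gap is thus necessary if the iteration runs forever. However, its width enters only through a comparison with $2\eta$, and it is not the denominator of the error. Equally spaced filter values show that the coefficient of $p-j$ in Corollary 4.2 cannot be reduced.

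### 5.3. The limit law for finely spaced spectra

When there is no such gap, the term $k\eta^2$ in (2.2) governs the error. Its coefficient is exact.

**Theorem 5.4.** *Consider a sequence of problems with $\sigma>b$ fixed, in which*
$$\eta\to0,\qquad\alpha\eta\to\zeta<\infty,\qquad k\eta^2\to\tau\in(0,\infty),\qquad\max_{j\le i\le p}(\sigma_i-\sigma_{i+1})=o(\eta).$$
*Put $h=\sqrt{(b+\zeta)^2+\tau}$. If $h<\sigma$, then*
$$\frac{W(\eta)}{\eta}\to\frac1{\sigma-h}.$$
*If $h>\sigma$, then $W(\eta)=1$ for all sufficiently late problems.*

*Proof.* In Theorem 4.1 we have $\omega^{1/k}\to1$, so $\limsup\beta_*\le h$. If $h<\sigma$, then $(\beta_*/\sigma)^k=o(\eta)$. This gives the upper bound.

For the lower bound, fix $h'\in(b,\sigma]$ with $h'<h$. Let $x$ be one of $x_j,\dots,x_{p+1}$, chosen so that its value tends to $h'$. We join $x$ to a terminal vector using three kinds of chains of level $\eta$. Fix a small $\delta>0$ and put $\nu=(1-\delta)\eta$. The $o(\cdot)$ terms below are for fixed $\delta$.

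*Slow descent.* Two coordinate vectors whose values lie in $[b,\sigma]$ and differ by at most $3\delta$ can be joined in $O(\delta/\eta^2)$ steps. Indeed, use $O(\delta/\eta)$ arcs of residual at most $\eta/2$, with $\lceil4\sigma/\eta\rceil$ steps on each.

*Fast descent.* Let $\psi_t\in L^2(0,\infty)$ be the square root of the Gamma density with shape $t^2/\nu^2$ and scale $\nu^2$. Let $D$ be multiplication by $\sqrt\xi$, where $\xi$ is the variable. With $t_+=\sqrt{t^2+\nu^2}$ we have $D\psi_t=t\psi_{t_+}$. Hence $\langle\psi_t,D\psi_{t_+}\rangle=t$ and $\|D\psi_{t_+}\|=t_+$, which give
$$\|D\psi_{t_+}-t\psi_t\|=\nu .\tag{5.3}$$
The density has mean $t^2$, variance $t^2\nu^2$, and fourth central moment $3t^4\nu^4+6t^2\nu^6$. Since $|\sqrt\xi-t|\le|\xi-t^2|/t$, we obtain, uniformly for $t\in[b+\delta,\sigma-\delta]$,
$$\|(D-t)\psi_t\|\le\nu,\qquad\|(D-t)^2\psi_t\|=O(\nu^2).\tag{5.4}$$

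Partition $(0,\infty)$ into sets $E_j,\dots,E_{p+1}$ according to which of $\sigma_j,\dots,\sigma_{p+1}$ is nearest to $\sqrt\xi$, breaking ties by index. Let $D'$ be multiplication by $\sigma_i$ on $E_i$. On $E_i$ we have
$$|\sqrt\xi-\sigma_i|\le o(\eta)+(\sqrt\xi-t)^2/\delta ,$$
so $\|(D-D')\psi_t\|=o(\eta)$ by (5.4).

The map $\psi\mapsto\hat\psi=\sum_i\|\psi1_{E_i}\|\,x_i$ preserves norms, does not increase distances, and sends $D'\psi$ to $\Sigma\hat\psi$. For $t,t_+\in[b+\delta,\sigma-\delta]$, (5.3) and (5.4) therefore give
$$\|\Sigma\hat\psi_{t_+}-t\hat\psi_t\|\le\nu+o(\eta),\qquad\|(\Sigma-t)\hat\psi_t\|\le\nu+o(\eta).$$
By the first inequality, the vectors $\hat\psi_t$ form a chain of level $\eta$ in which $t^2$ falls by $\nu^2$ at each step. By the second, the arc from $\hat\psi_t$ to a coordinate vector of value $t+o(\eta)$ has residual $\nu+o(\eta)$; its points are combinations of the two ends with coefficients in $[0,1]$. So we can enter or leave this chain in $O(1/(\delta\eta))$ steps.

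*The last arc.* Let $c'$ be the largest filter value that exceeds neither the value of $x$ nor $b+\alpha\nu$. As in the proof of Theorem 5.2, a coordinate vector of value $c'$ is joined to a terminal vector by an arc of residual at most $\nu$. This takes $O(1/(\delta\eta))$ steps.

Now descend from the value of $x$ to $c'$. Use slow descent on a stretch of length about $\delta$ at each end, and fast descent between them. If the whole distance is at most $3\delta$, use slow descent alone. Finish with the last arc. The number of steps, multiplied by $\eta^2$, is at most
$$\max\{0,\,h'^2-(b+\zeta)^2\}+O(\delta)+o(1).$$
For small $\delta$, the limit of this bound is strictly less than $\tau$.

If $h>\sigma$, take $h'=\sigma$ and $x=x_j$. This gives $W=1$.

If $h<\sigma$, let $t$ be the value of $x$. Precede the chain by the arc from $\cos\phi\,x+\sin\phi\,x_j$ to $x$, where $\sin\phi=\nu/(\sigma-t)$. This arc has residual at most $\nu$ and takes $o(k)$ steps. Hence
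$$\liminf\frac{W}{\eta}\ge\frac{1-\delta}{\sigma-h'} .$$
Let $\delta\to0$ and then $h'\to h$. ∎

In particular, from a start with $\alpha$ fixed, the errors need $(1+o(1))(\sigma_j^2-\sigma_{p+1}^2)/\eta^2$ steps to expel $x_j$. By Theorem 4.1, no spectrum allows it to happen sooner.

## 6. Two Examples

Take $\sigma_j=1/2$, $\sigma_{p+1}=1/10$, $\eta=10^{-3}$ and $\mathcal Q_0=\mathcal X_p$. Let the filter values between these two be equally spaced. Such values occur for the Gauss–Legendre filter, which is continuous, equals $1/2$ at the ends of the search interval, and vanishes at infinity.

With 100 gaps, each has width $4\eta$. The constant term in [10, Theorem 4.4] is at least $0.25$. Theorem 4.1 bounds the error by $2.51\times10^{-3}$ at every step, and Theorem 5.3 shows that $2.5\times10^{-3}$ is attained.

With 400 gaps, each has width $\eta$, and the hypotheses of [10, Theorem 4.4] fail for every $m$. Theorem 4.1 bounds the error by $5\times10^{-3}$ for the first $80{,}000$ steps. No such bound holds for all steps, since by Theorem 5.3 the error can eventually reach $1$.

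## 7. Conclusions

We have determined the worst-case subspace error of FEAST under bounded errors in the filter, with no separation or smallness hypothesis. Theorem 3.2 gives it exactly. Formula (2.4) gives it in closed form up to absolute constants, which we have not optimized. Theorems 5.3 and 5.4 supply the sharp constants in two limits. The practical conclusion is that clustered filter values do not amplify solver errors of norm $\eta$, unless closely spaced values cover much of the interval from $\sigma_{p+1}$ to $\sigma_j$. Even then, from a good start, the damage takes on the order of $\eta^{-2}$ steps to develop.

Our results concern the subspaces. The Ritz value and residual estimates of [10, Theorem 5.2] are expressed through the tangent of the angle whose sine is $d_k$, so the upper bounds here can be inserted into them. Those estimates also involve a gap between Ritz values, which we have not addressed. The proofs apply to complex-valued filters, but Lemma 3.3 relies on orthogonal eigenvectors. The corresponding problem for non-Hermitian FEAST will need a different argument.

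## References

[1] P. Aguié, M. Even, and L. Massoulié, *Improved analysis of the accelerated noisy power method with applications to decentralized PCA*, arXiv:2602.03682, 2026.

[2] M.-F. Balcan, S. S. Du, Y. Wang, and A. W. Yu, *An improved gap-dependency analysis of the noisy power method*, Proc. COLT, 2016; arXiv:1602.07046.

[3] Y. Drori and M. Teboulle, *Performance of first-order methods for smooth convex minimization: a novel approach*, Math. Program., 145 (2014), pp. 451–482.

[4] B. Gavin and E. Polizzi, *An improved Krylov eigenvalue strategy using the FEAST algorithm with inexact system solves*, arXiv:1706.00692, 2017.

[5] M. Hardt and E. Price, *The noisy power method: a meta algorithm with applications*, Proc. NIPS, 2014; arXiv:1311.2495.

[6] A. Horning and Y. Nakatsukasa, *Twice is enough for dangerous eigenvalues*, SIAM J. Matrix Anal. Appl., 43 (2022), pp. 68–93.

[7] B. N. Parlett, *The Symmetric Eigenvalue Problem*, SIAM, Philadelphia, 1998.

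[8] E. Polizzi, *Density-matrix-based algorithm for solving eigenvalue problems*, Phys. Rev. B, 79 (2009), 115112.

[9] Y. Saad, *Analysis of subspace iteration for eigenvalue problems with evolving matrices*, SIAM J. Matrix Anal. Appl., 37 (2016), pp. 103–122.

[10] P. T. P. Tang and E. Polizzi, *FEAST as a subspace iteration eigensolver accelerated by approximate spectral projection*, SIAM J. Matrix Anal. Appl., 35 (2014), pp. 354–390; arXiv:1302.0432.

[11] D. S. Watkins, *Understanding the QR algorithm*, SIAM Rev., 24 (1982), pp. 427–440.
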